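\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lowerthm}{Theorem \ref{thm:lower}}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cv}[1]{\langle #1\rangle}

\title{A short proof of the bounds on the Kirby--Thompson invariant of spun 2-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aranda, Pongtanapaisan, Taylor and Zhang bounded the Kirby--Thompson invariant of a spun 2-bridge knot from above and below, and deduced that it equals 15 for the spun trefoil. We give a short proof of their theorem. For the lower bound, one observation about the knot group replaces the case analysis. The upper bounds both follow from a single list of nine moves in the pants complex.
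\end{abstract}

\section{Introduction}

A bridge trisection, introduced by Meier and Zupan \cite{MZ}, encodes a smooth surface in $S^4$ by three trivial tangles with a common boundary sphere. Following work of Kirby and Thompson on 4-manifolds \cite{KT}, Blair, Campisi, Taylor and Tomova \cite{BCTT} used distances in the pants complex of this sphere to define an invariant $\Lcal$ of the surface. Exact values are hard to find, because $\Lcal$ is a minimum over all minimal bridge trisections and over many choices within each.

The purpose of this paper is to give a simpler proof of the main theorem of Aranda, Pongtanapaisan, Taylor and Zhang \cite{APTZ}. Here $S(K)$ is the spin of $K$ and $d$ is distance in the Farey graph.

\begin{theorem}[{\cite[Theorem 1.1]{APTZ}}]\label{thm:main}
If $K$ is a 2-bridge knot with Conway number $p/q$, then
\[
15\le \Lcal(S(K))\le \min\{\,6d(p/q,0)+6,\ 6d(p/q,\infty)+9\,\}.
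\]
In particular, the spun trefoil has $\Lcal=15$.
\end{theorem}

\begin{proof}
Combine Corollaries \ref{cor:lower} and \ref{cor:upper}; the latter even gives $6d(p/q,0)+3$ for the first term. The trefoil has Conway number $3/1$, and $d(3/1,\infty)=1$.
\end{proof}

The difficulty lies in the lower bound. In \cite{APTZ} it is proved by classifying the ways the tangles can pair the punctures and then excluding short paths case by case, often by finding shadow arcs that destabilize the trisection. Aranda, Pongtanapaisan and Zhang \cite{APZ} later obtained it as a case of the inequality $\Lcal(\Tcal)\ge 3(b+1)$ for irreducible, unstabilized $(b,2)$-bridge trisections. Their approach also uses destabilization, together with a construction of shadow arcs from the tree dual to a pants decomposition. We use the knot group instead, and show:

\begin{lowerthm}
If $\Tcal$ is a 4-bridge trisection of a 2-knot whose group is not cyclic, then $\Lcal(\Tcal)\ge 15$.
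\end{lowerthm}

The idea is that each side of a reducing curve contributes only a cyclic subgroup to the knot group. A third disc with this property cannot straddle the curve, since it would identify the two subgroups (Lemma \ref{lem:straddle}). This restriction and a parity count exclude all short paths at once. We need no shadow arcs, no stabilizations and no classification of trisections of small bridge number. Apart from textbook facts, the only input is Lemma \ref{lem:BCTT}, which both earlier proofs also use. The lower bounds in \cite[Theorem 3.15]{APTZ} and \cite{APZ} assume nothing about the group. Theorem \ref{thm:main} does not need that generality, and we do not reprove it.

Several ingredients are borrowed. From \cite{APTZ} we take Lemma \ref{lem:pairs}, the configuration in Lemma \ref{lem:pentagon}, and the plan of counting the curves that must move while following one intermediate ``pivotal'' curve. Lemma \ref{lem:straddle} is a group-theoretic counterpart of the Meier--Zupan stabilization criterion as rephrased in \cite{APZ}. The upper bound follows the scheme of \cite[Section 4]{APTZ}. We need only one of the two constructions given there, and we write it in coordinates.

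\section{Preliminaries}

We work in the smooth category and round corners without comment. See \cite{MZ,BCTT} for background.

\subsection{The pants complex}

Let $\Sigma$ be a sphere with $2b\ge4$ punctures. A \defn{curve} is a simple closed curve with at least two punctures on each side, taken up to isotopy. It is \defn{even} or \defn{odd} according to the number of punctures on either side. We write $\iota$ for geometric intersection number.

A \defn{pants decomposition} is a set of $2b-3$ disjoint, distinct curves. Deleting one of them, $c$, merges two pairs of pants into a four-holed sphere $E$. Each \defn{hole} of $E$ is a single puncture or a disc containing several punctures. Replacing $c$ by a curve $c'\subset E$ with $\iota(c,c')=2$ is an \defn{A-move}, written $c\mapsto c'$. We say that the move \defn{removes} $c$, \defn{creates} $c'$ and \defn{takes place in} $E$. The \defn{pants complex} is the graph whose vertices are pants decompositions and whose edges are A-moves, and $d$ is its path metric. With four punctures, curves are labelled by slopes in $\mathbb{Q}\cup\{\infty\}$ and the pants complex is the Farey graph.

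\begin{lemma}\label{lem:pentagon}
Let $\gamma\mapsto\theta$ be an A-move taking place in $E$. Let $c\mapsto c'$ be an A-move from a pants decomposition that contains $\theta$ and the boundary curves of $E$, where $c$ is one of those boundary curves. Then $\iota(\gamma,c')=2$.
\end{lemma}

\begin{proof}
The four-holed spheres of the two moves overlap in a pair of pants $Y$ having $\theta$ and $c$ among its boundary components. Put the curves in minimal position. Then $\gamma\cap Y$ is one essential arc with both ends on $\theta$, and $c'\cap Y$ is one essential arc with both ends on $c$. Two such arcs must intersect, and they can be drawn so as to meet just twice. Since curves in a sphere have even intersection number, $\iota(\gamma,c')=2$.
\end{proof}

A \defn{trivial tangle} is a collection of arcs in a 3-ball that can be isotoped simultaneously into the boundary, fixing their ends. These ends are the punctures of the boundary sphere. A properly embedded disc bounded by a curve is a \defn{compressing disc} if it misses the tangle and a \defn{cut disc} if it meets the tangle once. Both are called \defn{c-discs}. The boundary is even in the first case and odd in the second. The \defn{disc set} of the tangle consists of the pants decompositions all of whose curves bound c-discs.

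\subsection{Bridge trisections}

Write $S^4=W_1\cup W_2\cup W_3$, where the $W_i$ are 4-balls, the $B_{ij}=W_i\cap W_j$ are 3-balls, and $\Sigma=W_1\cap W_2\cap W_3$ is their common boundary sphere. This is a \defn{$(b;c_1,c_2,c_3)$-bridge trisection} of a closed surface $S$ if each $T_{ij}=S\cap B_{ij}$ is a trivial tangle with $b$ arcs and each $S\cap W_i$ is a trivial (boundary-parallel) system of $c_i$ discs. We write $(b,c)$ for $(b;c,c,c)$.

Throughout, $\{i,j,k\}=\{1,2,3\}$. The link $L_i=T_{ij}\cup T_{ik}\subset\partial W_i$ is an unlink with $c_i$ components, and $\chi(S)=c_1+c_2+c_3-b$. A curve is \defn{reducing} for $L_i$ if it bounds compressing discs in both $T_{ij}$ and $T_{ik}$, and \defn{cut-reducing} if it bounds cut discs in both. The \defn{bridge number} of $S$ is the least possible $b$.

\begin{lemma}[cf.\ \cite{MZ}]\label{lem:group}
Let $S$ be a bridge trisected 2-knot with group $G=\pi_1(S^4\setminus S)$. Then $\pi_1(\Sigma\setminus S)\to G$ is onto. If $G$ is not cyclic, then $b\ge4$, with equality only if $c_1=c_2=c_3=2$.
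\end{lemma}

\begin{proof}
As the tangles and disc systems are trivial, $\pi_1(\Sigma\setminus S)$ surjects onto each $\pi_1(B_{ij}\setminus S)$ and each $\pi_1(W_i\setminus S)$. By van Kampen's theorem it surjects onto $G$. The surjection factors through $\pi_1(\partial W_i\setminus L_i)$, a free group of rank $c_i$. So if $G$ is not cyclic, every $c_i$ is at least 2. Now use $b=c_1+c_2+c_3-2$.
\end{proof}

\subsection{Spun knots}

The 2-bridge knot $K$ with \defn{Conway number} $p/q$ is the union of the two trivial 2-strand tangles whose compressing discs have slopes $p/q$ and $0$. As usual, 2-bridge knots are nontrivial. Removing a small ball centered on $K$ leaves a knotted arc $K^\circ\subset B^3$. With $\Delta\subset\mathbb{C}$ the unit disc, Artin's \defn{spun knot} \cite{Artin} is
\[
(S^4,S(K))=\big((B^3,K^\circ)\times\partial\Delta\big)\cup\big((\partial B^3,\partial K^\circ)\times\Delta\big).
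\]
By van Kampen's theorem, its group is the group of $K$, which is not cyclic.

\subsection{The Kirby--Thompson invariant}

An \defn{efficient defining pair} for $L_i$ is a pair $(P^i_{ij},P^i_{ik})$ of elements of the disc sets of $T_{ij}$ and $T_{ik}$ that realizes the distance between these sets. For a bridge trisection $\Tcal$, the number $\Lcal(\Tcal)$ is the minimum of
\[
d(P^1_{12},P^2_{12})+d(P^1_{13},P^3_{13})+d(P^2_{23},P^3_{23})
\]
over all choices of efficient defining pairs for $L_1,L_2,L_3$. The invariant $\Lcal(S)$ is the minimum of $\Lcal(\Tcal)$ over the trisections that realize the bridge number of $S$. We use the following fact about bridge spheres of unlinks, and only for $b=4$, $c_i=2$.

\begin{lemma}[{\cite[Lemma 5.6]{BCTT}}]\label{lem:BCTT}
The distance between the disc sets of $T_{ij}$ and $T_{ik}$ is $b-c_i$.
\end{lemma}

\section{Combinatorics of $(4,2)$-bridge trisections}\label{sec:lower}

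In this section $S$ is a 2-knot whose group $G$ is not cyclic, and $\Tcal$ is a 4-bridge trisection of $S$. Thus $\Sigma$ has eight punctures and, by Lemma \ref{lem:group}, each $L_i$ has two components.

\begin{lemma}[{cf.\ \cite[Lemma 3.1]{APTZ}}]\label{lem:pairs}
Each member of an efficient defining pair for $L_i$ has two odd curves and three even curves. Both odd curves are cut-reducing for $L_i$, and one of the even curves is reducing for $L_i$.
\end{lemma}

\begin{proof}
An odd curve cuts off a disc with three punctures. For disjoint, distinct odd curves these discs are disjoint, so a pants decomposition has at most two odd curves. It also has at most one reducing curve, since two would divide $L_i$ into three nonempty sublinks. By Lemma \ref{lem:BCTT}, the two members of the pair share at least three of their five curves. A shared curve is cut-reducing if odd and reducing if even. Hence they share two odd curves and one reducing curve.
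\end{proof}

\subsection{Reducing curves}

Call a disc $D\subset\Sigma$ \defn{cyclic} if the image of $\pi_1(D\setminus S)$ in $G$ is cyclic. A subdisc of a cyclic disc is cyclic. Since a meridian generates $G/[G,G]\cong\mathbb{Z}$, we have:
\begin{equation}\label{eq:meridian}
\text{a cyclic subgroup of $G$ that contains a meridian is generated by that meridian.}
\end{equation}

\begin{lemma}\label{lem:cyclic}
Let $D\subset\Sigma$ be a disc bounded by a reducing or cut-reducing curve for $L_i$. If the punctures in $D$ all lie on one component of $L_i$, then $D$ is cyclic. In particular, both sides of a reducing curve are cyclic.
\end{lemma}

\begin{proof}
The two c-discs bounded by $\partial D$ form a sphere, which bounds a ball $V\subset\partial W_i$ with $V\cap\Sigma=D$. Every component of $V\cap L_i$ meets $D$, so $V\cap L_i$ is either one component of $L_i$ or a single arc of one component. In the second case the arc is unknotted in $V$, because a connected summand of the unknot is trivial. Either way $\pi_1(V\setminus L_i)\cong\mathbb{Z}$, and the map $\pi_1(D\setminus S)\to G$ factors through this group. For the last statement, a reducing curve has one component of $L_i$ on each side.
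\end{proof}

\begin{lemma}\label{lem:straddle}
Let $\gamma$ be a reducing curve for $L_i$. Let $D$ be a cyclic disc that either meets $\gamma$ in a single arc or contains $\gamma$ in its interior. Then the punctures in $D$ all lie on one side of $\gamma$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the sides of $\gamma$, and choose a base point on $D\cap\gamma$. The discs $A$, $A'$, $D$ determine cyclic subgroups $H_A$, $H_{A'}$, $H_D$ of $G$. By Lemma \ref{lem:group}, $H_A$ and $H_{A'}$ together generate $G$. The set $D\cap A$ is connected. If it contains a puncture, then $H_A$ and $H_D$ share a meridian, and so are equal by \eqref{eq:meridian}. The same holds for $A'$. Thus if $D$ had punctures on both sides, $G=H_D$ would be cyclic.
\end{proof}

Now choose efficient defining pairs for $L_i$ and $L_j$, and put $P=P^i_{ij}$ and $Q=P^j_{ij}$. Let $\gamma\in P$ and $\psi\in Q$ be the reducing curves for $L_i$ and $L_j$ given by Lemma \ref{lem:pairs}.

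\begin{lemma}\label{lem:PQ}
\leavevmode
\begin{enumerate}
\item The curves $\gamma$ and $\psi$ partition the punctures differently.
\item No curve $c\in Q$ has $\iota(c,\gamma)=2$, and no curve $c\in P$ has $\iota(c,\psi)=2$.
\item $\gamma\notin Q$ and $\psi\notin P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A common partition would be respected by the arcs of all three tangles. The graph $T_{12}\cup T_{13}\cup T_{23}$ would then be disconnected, and so would $S$, which is obtained from it by attaching discs.

By symmetry, it suffices to prove the first halves of (2) and (3).

(2) Each $c\in Q$ bounds a disc $D$ contained in one side of $\psi$, and $D$ is cyclic by Lemma \ref{lem:cyclic}. If $\iota(c,\gamma)=2$, then in minimal position $\gamma$ cuts $D$ along a single arc into two bigons, each of which contains a puncture. This contradicts Lemma \ref{lem:straddle}.

(3) By (1), $\gamma\ne\psi$. If $\gamma\in Q$, then one side of $\psi$ contains $\gamma$ and has punctures on both sides of $\gamma$. This also contradicts Lemma \ref{lem:straddle}.
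\end{proof}

\begin{lemma}\label{lem:odd}
$P$ and $Q$ have no odd curve in common.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pairs}, a common odd curve $\delta$ would bound a cut disc in all three tangles. Let $D$ be its side with three punctures and $D'$ its other side. In each tangle exactly one arc joins $D$ to $D'$, so each tangle joins one pair of punctures in $D$.

These three pairs are not all equal, because $S$ is connected. Two tangles with different pairs form a link in which all the punctures of $D$ lie on one component. So $D$ is cyclic by Lemma \ref{lem:cyclic}.

Nor are the three pairs all different. Indeed, once $S$ and $\Sigma$ are oriented, every tangle arc joins intersection points of opposite sign, so three arcs cannot form a triangle. Two tangles with the same pair form a link with a component that misses $D'$. All the punctures of $D'$ lie on the other component, so $D'$ is cyclic too.

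Since $\delta$ bounds a cut disc, it represents a meridian. By \eqref{eq:meridian}, this meridian generates the subgroups determined by both $D$ and $D'$. It therefore generates $G$, a contradiction.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:five}
$d(P,Q)\ge5$.
\end{proposition}

\begin{proof}
Suppose that a path from $P$ to $Q$ has at most four moves. By Lemmas \ref{lem:PQ}(3) and \ref{lem:odd}, it must create $\psi$ and the two odd curves of $Q$, and it must contain a move $\gamma\mapsto\theta$. As $\iota(\theta,\gamma)=2$, the curve $\theta$ is not in $P$, and by Lemma \ref{lem:PQ}(2) it is not in $Q$. This accounts for four moves, so there are no others, and $\theta$ is the only curve on the path outside $P\cup Q$. The curve removed when $\psi$ is created meets $\psi$ twice, so it too lies outside $P\cup Q$. Therefore the path contains
\[
\gamma\mapsto\theta\qquad\text{and, later,}\qquad\theta\mapsto\psi,
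\]
and each of its other two moves creates an odd curve of $Q$.

Let $E$ be the four-holed sphere in which $\gamma\mapsto\theta$ takes place. Suppose that a move between the two displayed ones removes a boundary curve of $E$. By Lemma \ref{lem:pentagon}, the first such move creates a curve of $Q$ that meets $\gamma$ twice, contrary to Lemma \ref{lem:PQ}(2). Hence $\theta\mapsto\psi$ also takes place in $E$.

So each of $\gamma$ and $\psi$ divides the four holes of $E$ into two pairs, and by Lemma \ref{lem:PQ}(1) they do so differently. A hole is thus determined by a side of $\gamma$ together with a side of $\psi$. Both curves bound compressing discs for $T_{ij}$, so the two ends of any arc of $T_{ij}$ lie in the same hole. Every hole therefore contains an even number of punctures, and $E$ is bounded by four even curves. Counting $\gamma$, there are five even curves just before the move $\gamma\mapsto\theta$. But $P$ has only three, and the earlier moves create only odd curves. This is a contradiction.
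\end{proof}

\begin{theorem}\label{thm:lower}
If $\Tcal$ is a 4-bridge trisection of a 2-knot whose group is not cyclic, then $\Lcal(\Tcal)\ge15$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:five} applies to each of the three distances in the definition of $\Lcal(\Tcal)$.
\end{proof}

\begin{corollary}\label{cor:lower}
If $K$ is a 2-bridge knot, then $S(K)$ has bridge number 4 and $\Lcal(S(K))\ge15$.
\end{corollary}

\begin{proof}
The group of $S(K)$ is not cyclic, and $S(K)$ has a 4-bridge trisection (\cite[Section 5]{MZ}, or Lemma \ref{lem:model} below). Apply Lemma \ref{lem:group} and Theorem \ref{thm:lower}.
\end{proof}

\section{Upper bounds for spun 2-bridge knots}\label{sec:upper}

Meier and Zupan \cite{MZ} gave a 4-bridge trisection of $S(K)$. To make the argument checkable in coordinates, we construct one directly by attaching a tube. For other uses of tubes in bridge trisections, see \cite{JMMZ,MTZ}.

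Let $\Sigma=\partial B^3$ and choose a circle $e=\mathbb{R}/8\mathbb{Z}$ in $\Sigma$. For integers $0\le m<n\le7$, let $\cv{mn}$ be the boundary of a thin neighborhood of the arc $[m,n]\subset e$. Let $\Sigma_4$ be $\Sigma$ punctured at $0,1,6,7$, with slopes chosen so that $\cv{16}$ has slope $0$ and $\cv{01}$ has slope $\infty$. Let $\tau\subset B^3$ be the trivial tangle with these four ends whose compressing disc has slope $p/q$. Then $K^\circ$ is $\tau\cup[1,6]$, with the arc $[1,6]$ pushed slightly into $B^3$. Put
\[
I_1=[2,6],\qquad I_2=[1,5],\qquad I_3=[1,3]\cup[4,6].
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.52cm,y=.65cm]
\foreach \sh/\lab in {0/12,10/13,20/23}{
 \begin{scope}[shift={(\sh,0)}]
  \draw (-.4,2) rectangle (7.4,2.8);
  \node at (3.5,2.4) {$\tau$};
  \draw[thick] (0,0)--(0,2) (7,0)--(7,2);
  \foreach \m in {0,...,7}{
   \fill (\m,0) circle (1.6pt);
   \node[below] at (\m,0) {\scriptsize$\m$};}
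  \node at (3.5,-1.3) {$T_{\lab}$};
 \end{scope}}
\draw[thick] (1,0)--(1,2) (6,0)--(6,2)
 (2,0) to[out=90,in=90] (5,0) (3,0) to[out=90,in=90] (4,0);
\draw[thick] (11,0)--(11,2) (14,0) to[out=90,in=-90] (16,2)
 (12,0) to[out=90,in=90] (13,0) (15,0) to[out=90,in=90] (16,0);
\draw[thick] (26,0)--(26,2) (23,0) to[out=90,in=-90] (21,2)
 (21,0) to[out=90,in=90] (22,0) (24,0) to[out=90,in=90] (25,0);
\end{tikzpicture}
\caption{The tangles of Lemma \ref{lem:model}.}\label{fig:tangles}
\end{figure}

\begin{lemma}\label{lem:model}
$S(K)$ has a $(4,2)$-bridge trisection with punctures $0,\dots,7$ in which each tangle consists of $\tau$ and a crossingless pattern in the collar over $e$, as in Figure \ref{fig:tangles}:
\[
\begin{array}{c|c|c}
 &\text{the ends $0,1,6,7$ of $\tau$ continue to}&\text{the other two arcs join}\\ \hline
T_{12}&0,1,6,7&\{2,5\},\ \{3,4\}\\
T_{13}&0,1,4,7&\{2,3\},\ \{5,6\}\\
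T_{23}&0,3,6,7&\{1,2\},\ \{4,5\}
\end{array}
\]
In the collar, both tangles of $L_i$ lie over $I_i\cup\{0,1,6,7\}$.
\end{lemma}

\begin{proof}
Three radii $R_{12},R_{13},R_{23}$ at equal angles cut $\Delta$ into sectors $V_i$, where $V_i$ lies between $R_{ij}$ and $R_{ik}$. The 4-balls
\[
W_i=\big(B^3\times(V_i\cap\partial\Delta)\big)\cup(\Sigma\times V_i)
\]
trisect $S^4$, with central sphere $\Sigma\times\{0\}$. The surface
\[
U=(\tau\times\partial\Delta)\cup(\{0,1,6,7\}\times\Delta)
\]
meets each $W_i$ in a copy of $\tau\times[0,1]\subset B^3\times[0,1]$, which is a trivial system of two discs.

By definition, $S(K)$ is obtained from $U$ by replacing the two end discs of the solid cylinder $[1,6]\times\Delta$ with its side. Shrinking and translating the cross-sections changes this surface only by an isotopy. So we may use instead the solid tube
\[
N=\bigcup_{t\in[1,6]}\{t\}\times\Delta_t,
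\]
where $\Delta_t$ is a disc of radius $1/8$ whose center moves at speed $1/4$ as follows. It travels inward along $R_{23}$, reaching $0$ at $t=5/2$; then out along $R_{12}$ and back, reaching $0$ at $t=9/2$; then outward along $R_{13}$.

The disc $\Delta_t$ contains $0$ exactly when $t\in[2,3]\cup[4,5]$. At other times it meets only the radius containing its center. Hence the surface meets $\Sigma$ in $0,\dots,7$. In $e\times R_{12}$, the tube $N$ appears as an arch with feet $[2,3]$ and $[4,5]$. In $e\times R_{13}$, it appears as a half-disc on $[2,3]$ and a band from $[4,5]$ to the strand over $6$. In $e\times R_{23}$, it appears as a band from the strand over $1$ to $[2,3]$ and a half-disc on $[4,5]$. These give the three patterns in the table. Each tangle is $\tau$ together with two small boundary-parallel arcs, so it is trivial.

Finally, $\Delta_t$ meets $V_i$ exactly when $t\in I_i$, which gives the last statement of the lemma. Over each interval of $I_i$, the set $\Delta_t\cap V_i$ is a disc meeting $\partial V_i$ in one arc, except at the end of the interval other than $1$ or $6$, where it shrinks to a point. So each component of $N\cap W_i$ is a 3-ball that meets $U$ and $\partial W_i$ in two discs with an arc in common. Pushing $U\cap W_i$ across these balls is a proper isotopy onto $S(K)\cap W_i$, which is therefore a trivial system of two discs.
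\end{proof}

\begin{theorem}\label{thm:upper}
The trisection $\Tcal$ of Lemma \ref{lem:model} satisfies $\Lcal(\Tcal)\le 6d(p/q,\infty)+9$.
\end{theorem}

\begin{proof}
Let $E_i\subset\Sigma$ be the complement of a thin neighborhood of $I_i\cup\{0,1,6,7\}$. This is a four-holed sphere with one puncture of $\Sigma_4$ in each hole, so each slope $s$ determines a curve $s_i\subset E_i$. In particular,
\[
\infty_1=\cv{01},\qquad\infty_2=\cv{67},\qquad\infty_3=\cv{03}.
\]
Define pants decompositions $P^i_{ij}(s)=F_{ij}\cup C_i\cup\{s_i\}$, where
\[
\begin{array}{lll}
F_{12}=\{\cv{34},\cv{25}\},\quad&F_{13}=\{\cv{23},\cv{56}\},\quad&F_{23}=\{\cv{12},\cv{45}\},\\[3pt]
C_1=\{\cv{24},\cv{26}\},&C_2=\{\cv{35},\cv{15}\},&C_3=\{\cv{13},\cv{46}\}.
\end{array}
\]
Adjacent slopes differ by an A-move in $E_i$, so
\begin{equation}\label{eq:farey}
d\big(P^i_{ij}(p/q),P^i_{ij}(\infty)\big)\le d(p/q,\infty).
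\end{equation}
To check the moves below, note that two curves $\cv{mn}$ are disjoint when their intervals are nested or disjoint, and that otherwise they can be drawn meeting twice.

We first show that $\big(P^i_{ij}(p/q),P^i_{ik}(p/q)\big)$ is an efficient defining pair. By the table in Lemma \ref{lem:model}, the curves of $F_{ij}$ bound compressing discs for $T_{ij}$, and those of $C_i$ bound cut discs for both tangles of $L_i$. The vertical annulus over $(p/q)_i$ in the collar misses both tangles of $L_i$, and the compressing disc of $\tau$ caps it off. So the two decompositions lie in the correct disc sets. They are joined by two A-moves:
\[
\begin{array}{lll}
P^1_{12}\text{ to }P^1_{13}:\quad&\cv{34}\mapsto\cv{23},\quad&\cv{25}\mapsto\cv{56};\\[2pt]
P^2_{12}\text{ to }P^2_{23}:&\cv{34}\mapsto\cv{45},&\cv{25}\mapsto\cv{12};\\[2pt]
P^3_{13}\text{ to }P^3_{23}:&\cv{23}\mapsto\cv{12},&\cv{56}\mapsto\cv{45}.
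\end{array}
\]
By Lemma \ref{lem:BCTT}, the pair is efficient.

At slope $\infty$ there are three paths of length three, each of which leaves $F_{ij}$ fixed:
\[
\begin{array}{llll}
P^1_{12}(\infty)\text{ to }P^2_{12}(\infty):\quad&\cv{24}\mapsto\cv{35},\quad&\cv{26}\mapsto\cv{67},\quad&\cv{01}\mapsto\cv{15};\\[2pt]
P^1_{13}(\infty)\text{ to }P^3_{13}(\infty):&\cv{24}\mapsto\cv{46},&\cv{26}\mapsto\cv{03},&\cv{01}\mapsto\cv{13};\\[2pt]
P^2_{23}(\infty)\text{ to }P^3_{23}(\infty):&\cv{35}\mapsto\cv{13},&\cv{15}\mapsto\cv{03},&\cv{67}\mapsto\cv{46}.
\end{array}
\]
With \eqref{eq:farey}, this gives $d\big(P^i_{ij}(p/q),P^j_{ij}(p/q)\big)\le 2d(p/q,\infty)+3$. Sum over the three tangles.
\end{proof}

\begin{corollary}\label{cor:upper}
If $K$ is a 2-bridge knot with Conway number $p/q$, then
\[
\Lcal(S(K))\le\min\{\,6d(p/q,0)+3,\ 6d(p/q,\infty)+9\,\}.
\]
\end{corollary}

\begin{proof}
Since $S(K)$ has bridge number 4, Theorem \ref{thm:upper} gives the second bound. For the first, take a Farey geodesic from $0$ to $p/q$. Its second vertex is $1/n$ for some $n\in\mathbb{Z}$, where $1/0=\infty$. The map $x/y\mapsto x/(y-nx)$ is an automorphism of the Farey graph that sends $1/n$ to $\infty$. It is induced by a power of the half twist about the arc $[1,6]$, which extends over the tangle of slope $0$. Hence $p/(q-np)$ is also a Conway number for $K$, and
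\[
d\big(p/(q-np),\infty\big)=d(p/q,1/n)=d(p/q,0)-1.
\]
Applying the second bound to this Conway number gives $\Lcal(S(K))\le 6d(p/q,0)+3$.
\end{proof}

\end{document}
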